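\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[numbers]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\hA}{\hat{\mathbf{A}}}
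\newcommand{\hB}{\hat{\mathbf{B}}}
\newcommand{\hU}{\hat{\mathbf{U}}}
\newcommand{\hV}{\hat{\mathbf{V}}}
\newcommand{\hSig}{\hat{\bm{\Sigma}}}
\newcommand{\tU}{\tilde{\mathbf{U}}}
\newcommand{\tti}{2\to\infty}

\title{A short proof of the row-wise expansions for distributed
estimation of common and individual subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In distributed PCA, multiple network inference and integrative data
analysis, a subspace shared by $m$ matrices is often estimated by the
leading singular vectors of $m$ concatenated local estimates. The
individual subspaces are then estimated by projecting the shared one out.
Zheng and Tang proved that first-order expansions of the local estimates
carry over to both estimators, with remainders controlled in the spectral
and $2\to\infty$ norms. We give a short, self-contained proof of their
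theorem. The inner products between the local estimates are perturbed only
at the order of the remainder, so we work with their Gram matrix and not
with their average projection. One elementary lemma, applied twice, then
gives both expansions in both norms, with no series expansion. The proof
needs a weaker hypothesis, yields a smaller row-wise remainder, and has the
optimal dependence on the eigengap.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many spectral methods for data held at several sites compute a subspace at
each site and then combine the results. Examples include distributed PCA
\citep{fan2019}, the joint embedding of multiple networks
\citep{arroyo2021}, and the angle-based algorithm AJIVE for separating
joint from individual variation \citep{lock2013,feng2018}. The rows of the
resulting estimates correspond to variables, vertices or subjects, and
inference about any one of them calls for row-wise control of the error.

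These methods are instances of the following procedure. Site $i$ supplies
an estimate $\hU^{(i)}$ of a matrix $\bU^{(i)}=[\bU_c\,|\,\bU_s^{(i)}]$,
whose first block is common to all sites. The common block is estimated by
the leading left singular vectors $\hU_c$ of
$[\hU^{(1)}|\cdots|\hU^{(m)}]$, and the individual block by those of
$(\bI-\hU_c\hU_c^\top)\hU^{(i)}$.

Zheng and Tang \citep[Theorem~1]{zheng2022} proved a deterministic theorem
that turns expansions of the $\hU^{(i)}$ into expansions of these two
estimators. It is the basis of their limit results for networks and for
PCA. Their proof writes $\hU_c$ as a von Neumann series, splits the
remainder into five terms, and bounds each term in two norms with the help
of the Davis--Kahan theorem. For the individual subspaces it expands
$\hU_c\hU_c^\top$, derives a second perturbation problem, and appeals to a
repetition of the series argument.

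In this paper we give a proof that needs none of these steps. It
establishes the following stronger form of their theorem; notation is
collected in Section~\ref{sec:notation}.

\begin{theorem}
\label{thm:main}
For $i\in[m]$, let
$\bU^{(i)}=[\bU_c\,|\,\bU_s^{(i)}]\in\mathcal{O}_{n\times d_i}$, where
$\bU_c$ has $d_0$ columns. Put
$\bm{\Pi}_s=m^{-1}\sum_{i}\bU_s^{(i)}\bU_s^{(i)\top}$ and assume that
$\theta:=1-\|\bm{\Pi}_s\|>0$. Let the $n\times d_i$ matrices $\hU^{(i)}$
satisfy
\begin{equation}
\label{eq:hyp}
\hU^{(i)}\bW^{(i)}-\bU^{(i)}=\bT_0^{(i)}+\bT^{(i)},\qquad
\|\bT_0^{(i)}\|+\|\bT^{(i)}\|\le\tfrac12,
\end{equation}
with $\bW^{(i)}$ orthogonal. With maxima taken over $i,j\in[m]$, set
\begin{align*}
\epsilon_\star&=\max\|\bU^{(i)\top}\bT_0^{(j)}\|,&
\epsilon_{\bT_0}&=\max\|\bT_0^{(i)}\|,&
\epsilon_{\bT}&=\max\|\bT^{(i)}\|,\\
\zeta_{\bU}&=\max\|\bU^{(i)}\|_{\tti},&
\zeta_{\bT_0}&=\max\|\bT_0^{(i)}\|_{\tti},&
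\zeta_{\bT}&=\max\|\bT^{(i)}\|_{\tti},
\end{align*}
and let $\eta=\epsilon_\star+\epsilon_{\bT_0}^2+\epsilon_{\bT}$.

Let $\hU_c$ consist of $d_0$ leading eigenvectors of
$m^{-1}\sum_i\hU^{(i)}\hU^{(i)\top}$, and let $\hU_s^{(i)}$ consist of
$d_i-d_0$ leading left singular vectors of
$(\bI-\hU_c\hU_c^\top)\hU^{(i)}$. Let $\bW_c$ and $\bW_s^{(i)}$ be their
Procrustes alignments with $\bU_c$ and $\bU_s^{(i)}$. Then
\begin{align}
\hU_c\bW_c-\bU_c
 &=\frac1m\sum_{i=1}^m\bT_0^{(i)}\bU^{(i)\top}\bU_c+\bQ_c,
 \label{eq:exp_c}\\
\hU_s^{(i)}\bW_s^{(i)}-\bU_s^{(i)}
 &=\bT_0^{(i)}\bU^{(i)\top}\bU_s^{(i)}+\bQ_s^{(i)},
 \label{eq:exp_s}
\end{align}
where each $\bQ\in\{\bQ_c,\bQ_s^{(1)},\dots,\bQ_s^{(m)}\}$ satisfies, for
every $\bm{x}\in\mathbb{R}^n$,
\begin{equation}
\label{eq:direction}
\|\bm{x}^\top\bQ\|\lesssim\max_j\|\bm{x}^\top\bT^{(j)}\|
 +\frac{\eta}{\theta}\,\max_j\|\bm{x}^\top\hU^{(j)}\|.
\end{equation}
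In particular,
\begin{equation}
\label{eq:norms}
\|\bQ\|\lesssim\frac{\eta}{\theta},\qquad
\|\bQ\|_{\tti}\lesssim\zeta_{\bT}
 +\frac{\eta}{\theta}\,(\zeta_{\bU}+\zeta_{\bT_0}+\zeta_{\bT}).
\end{equation}
All implied constants are absolute.
\end{theorem}

Theorem~\ref{thm:main} contains Theorem~1 of \citep{zheng2022}. That
theorem assumes, for some $c<1/2$,
\begin{equation}
\label{eq:zt_hyp}
\max_i\Bigl(2\|\bT_0^{(i)}\|+2\|\bT^{(i)}\|
 +\|\bT_0^{(i)}+\bT^{(i)}\|^2\Bigr)\le c\,\theta,
\end{equation}
and concludes that Eq.~\eqref{eq:exp_c} and Eq.~\eqref{eq:exp_s} hold with
\begin{equation}
\label{eq:zt_bounds}
\|\bQ\|\le L\eta,\qquad
\|\bQ\|_{\tti}\le L\bigl[\zeta_{\bU}\eta
 +\zeta_{\bT_0}(\epsilon_\star+\epsilon_{\bT_0}+\epsilon_{\bT})
 +\zeta_{\bT}\bigr]
\end{equation}
for an unspecified constant $L$. Eq.~\eqref{eq:zt_hyp} gives
$\|\bT_0^{(i)}\|+\|\bT^{(i)}\|\le\theta/4$. Hence Eq.~\eqref{eq:hyp} holds
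and
$\eta\le\epsilon_\star+\epsilon_{\bT_0}+\epsilon_{\bT}\le\theta$, so
Eq.~\eqref{eq:norms} implies Eq.~\eqref{eq:zt_bounds} with
$L\lesssim1/\theta$. The proof and the applications in \citep{zheng2022}
treat $\theta$ as bounded away from zero. We show in
Proposition~\ref{prop:sharp} that $L$ must depend on $\theta$, and that
$1/\theta$ is the correct order.

Section~\ref{sec:gram} explains the idea of the proof, states the lemma on
which it rests, and reviews related work. Section~\ref{sec:discussion}
comments on the scope of the argument. Complete proofs are in the
supplementary material that follows the references.

\subsection{Notation}
\label{sec:notation}

We write $[m]=\{1,\dots,m\}$, and $\mathcal{O}_{n\times d}$ for the real
$n\times d$ matrices $\bU$ with $\bU^\top\bU=\bI$. The vectors $\bm{e}_k$
form the standard basis. For a matrix $\bM$, the spectral norm is
$\|\bM\|$, the Frobenius norm is $\|\bM\|_F$, and
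$\|\bM\|_{\tti}=\max_k\|\bm{e}_k^\top\bM\|$. The $k$th largest singular
value is $\sigma_k(\bM)$, taken to be zero when $k$ exceeds the rank. The
relation $a\lesssim b$ means that $a$ is at most an absolute constant times
$b$, and $O(b)$ stands for a matrix whose spectral norm is $\lesssim b$.
Leading singular vectors are orthonormal, and ties may be broken in any
way.

A \emph{Procrustes alignment} of $\hU\in\mathcal{O}_{n\times d}$ with
$\bU\in\mathcal{O}_{n\times d}$ is any minimizer of $\|\hU\bO-\bU\|_F$ over
orthogonal $\bO$. We use two textbook facts \citep{horn2013}. First, if
$\bW$ is a Procrustes alignment, then $\bW^\top\hU^\top\bU$ is symmetric
and positive semidefinite. Second, the $k$th largest eigenvalues of
symmetric matrices $\bM$ and $\bM'$ differ by at most $\|\bM-\bM'\|$
(Weyl's inequality).

\section{Singular Vectors under Gram Matrix Perturbations}
\label{sec:gram}

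Suppose that $\bW^{(i)}=\bI$ for all $i$, and consider the concatenations
\begin{equation}
\label{eq:concat}
\bA=m^{-1/2}[\bU^{(1)}|\cdots|\bU^{(m)}],\qquad
\hA=m^{-1/2}[\hU^{(1)}|\cdots|\hU^{(m)}].
\end{equation}
With $\bE=\hA-\bA$, there are two symmetric perturbations that one could
study:
\[
\hA\hA^\top-\bA\bA^\top=\bE\bA^\top+\bA\bE^\top+\bE\bE^\top,\qquad
\hA^\top\hA-\bA^\top\bA=\bA^\top\bE+\bE^\top\bA+\bE^\top\bE.
\]
The first is the one used in \citep{zheng2022}. It contains the leading
term of Eq.~\eqref{eq:exp_c}, so its effect has to be expanded. The second
involves only inner products and has norm $\lesssim\eta$, which is already
the size of the remainder. Its effect only has to be bounded.

We therefore write $\hU_c\bW_c=\hA\bC$ and show that the coefficient matrix
$\bC$ is within $O(\eta/\theta)$ of its noiseless value $\bA^\top\bU_c$.
The product $\hA\bA^\top\bU_c$ is the plain average of the common blocks of
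the $\hU^{(i)}$, and it supplies the leading term. What is left has $\hA$
as its left factor, so its rows are controlled by the rows of $\hA$.

\subsection{Theoretical results}
\label{sec:results}

The following lemma carries out this plan for a general pair of matrices.

\begin{lemma}
\label{lem:gram}
Let $\bA,\hA\in\mathbb{R}^{n\times N}$, $\bU\in\mathcal{O}_{n\times d}$,
$\theta\in(0,1]$ and $\tau\ge0$ satisfy
\begin{gather}
\bA\bA^\top\bU=\bU,\qquad\sigma_{d+1}^2(\bA)\le1-\theta,\qquad
\sigma_d(\hA)\ge\tfrac12,\label{eq:lem_spec}\\
\|\hA^\top\hA-\bA^\top\bA\|\le\tau,\qquad
\|\hA^\top\bU-\bA^\top\bU\|\le\tau.\label{eq:lem_gram}
\end{gather}
Let $\hU$ consist of $d$ leading left singular vectors of $\hA$, and let
$\bW$ be a Procrustes alignment of $\hU$ with $\bU$. Then
$\hU\bW=\hA\bC$ for a matrix $\bC$ with
\[
\|\bC\|\le2,\qquad\|\bC-\bA^\top\bU\|\le28\,\tau/\theta.
\]
\end{lemma}

We apply Lemma~\ref{lem:gram} once to the matrices in
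Eq.~\eqref{eq:concat}, and once to
$(\bI-\hU_c\hU_c^\top)\hU^{(i)}$ and its noiseless counterpart. The
eigengap in the second application is $1$, so $1/\theta$ enters only once.

\begin{remark}
Theorem~\ref{thm:main} improves on
Eq.~\eqref{eq:zt_hyp}--\eqref{eq:zt_bounds} in three ways. The smallness
condition does not involve $\theta$. The term
$\zeta_{\bT_0}\epsilon_{\bT_0}$ is replaced by
$\zeta_{\bT_0}\epsilon_{\bT_0}^2$. Finally, Eq.~\eqref{eq:direction} with
$\bm{x}=\bm{e}_k$ bounds the $k$th row of $\bQ$ by the $k$th rows of the
local matrices. A single-row bound of this kind is needed for Theorem~2 of
\citep{zheng2022}, where it is obtained by revisiting the five remainder
terms.
\end{remark}

The next result is not used in the proof of Theorem~\ref{thm:main}. It
shows that the factor $1/\theta$ is a feature of the estimator.

\begin{proposition}
\label{prop:sharp}
Fix $\theta\in(0,1/2]$ and $c\in(0,1/2)$. Suppose that one of the two
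bounds in Eq.~\eqref{eq:zt_bounds} holds for $\bQ_c$ whenever
$\|\bm{\Pi}_s\|=1-\theta$, the $\hU^{(i)}$ have orthonormal columns, and
Eq.~\eqref{eq:zt_hyp} is satisfied. Then $L\ge1/(3\theta)$.
\end{proposition}

\begin{remark}
The assumption $\theta>0$ loses nothing. If $\theta=0$, then
Eq.~\eqref{eq:zt_hyp} forces all errors to vanish. For $d_0=0$ there is
then nothing to prove. For $d_0\ge1$ the top eigenvalue of the average
projection has multiplicity greater than $d_0$, and the span of $\hU_c$ is
not determined.
\end{remark}

\subsection{Related works}
\label{sec:related}

The expansions in Eq.~\eqref{eq:exp_c} and Eq.~\eqref{eq:exp_s}, and the
identification of $\epsilon_\star$ as the relevant quantity, are due to
Zheng and Tang \citep{zheng2022}. Theirs is the only earlier proof of the
theorem that we know of. Agterberg, Lubberts and Arroyo
\citep{agterberg2025} prove a related second-stage expansion for multilayer
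degree-corrected blockmodels.

The closest precursor of Lemma~\ref{lem:gram} is the Procrustean
decomposition of Cape, Tang and Priebe \citep[Theorem~3.1]{cape2019}. They
also start from the singular vector identity $\hU=\hA\hV\hSig^{-1}$, and
they use it to bound row-wise errors of left singular vectors by means of
spectral errors of right singular vectors. That the two sides can have very
different sensitivities is the theme of Cai and Zhang \citep{cai2018}. The
two estimates in our proof of the lemma are also of a familiar kind.
Eq.~\eqref{eq:residual} is a residual bound in the manner of Davis and
Kahan \citep{davis1970}, and Eq.~\eqref{eq:procrustes} is the usual
comparison of a Procrustes alignment with $\hU^\top\bU$; see, e.g.,
\citep{cape2019,abbe2020}. We prove both directly.

The Gram matrix of concatenated orthonormal bases is classical in multiset
canonical correlation analysis \citep{kettenring1971}, and it underlies the
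asymptotic analysis of the fully shared case in \citep{baharav2025}. For
$m=2$, Song, Yang and Ma \citep{song2026} express AJIVE through this
matrix and separate the linear and quadratic parts of its perturbation.
They use this to build a bias-corrected estimator with spectral norm
guarantees. What we add is the observation that, in the setting of
\citep{zheng2022}, the whole Gram perturbation can be absorbed into the
remainder, and that this remains true after the common subspace is
projected out.

Yang and Ma \citep{yang2025} and Li and Lyu \citep{li2025} bound the
spectral norm error of $\hU_c$ under Gaussian noise, with explicit
dependence on $\theta$. Their bounds exploit cancellation between sites and
are complementary to Theorem~\ref{thm:main}. The example behind
Proposition~\ref{prop:sharp} uses nearly aligned individual subspaces, as
do the lower bounds in \citep{yang2025,song2026}.

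\section{Discussion}
\label{sec:discussion}

We have derived both expansions of \citep{zheng2022} from a single spectral
norm bound on a coefficient matrix. Theorem~\ref{thm:main} can replace
their Theorem~1 in each of its applications. The local expansions in
Eq.~\eqref{eq:hyp} are hypotheses of both theorems, and they must still be
verified for each noise model.

Because the argument is deterministic, the remainder bound does not
decrease with $m$. For $\hU_c$, however, Lemma~\ref{lem:gram} only asks for
the two norms in Eq.~\eqref{eq:lem_gram}, which we bound by their largest
blocks. When the sites are independent, one could instead bound these norms
by matrix concentration. It would be interesting to know whether this gives
row-wise counterparts of the results in \citep{yang2025,li2025}.

\newpage
\appendix
\begin{center}
{\Large Supplementary Material}
\end{center}

\section{Proofs of Main Results}

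\subsection{Proof of Theorem~\ref{thm:main}}

Replacing $\hU^{(i)}$ by $\hU^{(i)}\bW^{(i)}$ changes neither the
estimators nor the bounds, so we take $\bW^{(i)}=\bI$. By
Eq.~\eqref{eq:hyp}, all $d_i$ singular values of $\hU^{(i)}$ lie in
$[1/2,3/2]$. Put $\rho=\eta/\theta$ and note that $\eta\le\rho$. If $d_0=0$
or $d_i=d_0$, the corresponding matrices below are empty and the
corresponding application of Lemma~\ref{lem:gram} is skipped.

\medskip\noindent\textbf{Bounding the inner products:}
The errors $\bE^{(i)}=\bT_0^{(i)}+\bT^{(i)}$ satisfy
$\|\bU^{(i)\top}\bE^{(j)}\|\le\epsilon_\star+\epsilon_{\bT}$ and, by
Eq.~\eqref{eq:hyp},
$\|\bE^{(i)}\|^2\le\epsilon_{\bT_0}^2+\epsilon_{\bT}$. Hence both
$\bU^{(i)\top}\hU^{(j)}$ and $\hU^{(i)\top}\hU^{(j)}$ are within $3\eta$ of
$\bU^{(i)\top}\bU^{(j)}$. For matrices $\bM_j$ with equally many rows,
\begin{equation}
\label{eq:block}
\bigl\|m^{-1/2}[\bM_1|\cdots|\bM_m]\bigr\|
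=\Bigl\|\frac1m\sum_{j}\bM_j\bM_j^\top\Bigr\|^{1/2}\le\max_j\|\bM_j\|.
\end{equation}
With $\bA$ and $\hA$ as in Eq.~\eqref{eq:concat}, it follows that
$\|\bA\|\le1$, that $\|\hA-\bA\|\le1/2$, and that
\begin{equation}
\label{eq:inner}
\|\bU^{(i)\top}\hA-\bU^{(i)\top}\bA\|\le3\eta,\quad
\|\hU^{(i)\top}\hA-\bU^{(i)\top}\bA\|\le3\eta,\quad
\|\hA^\top\hA-\bA^\top\bA\|\le3\eta.
\end{equation}
The third bound comes from transposing the second and using
Eq.~\eqref{eq:block} again.

\medskip\noindent\textbf{Estimation of $\bU_c$:}
We have $\bA\bA^\top=\bU_c\bU_c^\top+\bm{\Pi}_s$ and
$\bm{\Pi}_s\bU_c=\mathbf{0}$. Thus $\bA\bA^\top\bU_c=\bU_c$,
$\sigma_{d_0+1}^2(\bA)=1-\theta$, and
$\sigma_{d_0}(\hA)\ge1-\|\hA-\bA\|\ge1/2$. The first and third bounds in
Eq.~\eqref{eq:inner} give Eq.~\eqref{eq:lem_gram} with $\bU=\bU_c$ and
$\tau=3\eta$. As $\hU_c$ consists of leading left singular vectors of
$\hA$, Lemma~\ref{lem:gram} yields
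\begin{equation}
\label{eq:common}
\tU_c:=\hU_c\bW_c=\hA\bC,\qquad\|\bC\|\le2,\qquad
\bC=\bA^\top\bU_c+O(\rho).
\end{equation}
Since $\hA\bA^\top\bU_c=\bU_c+m^{-1}\sum_i\bE^{(i)}\bU^{(i)\top}\bU_c$,
Eq.~\eqref{eq:exp_c} holds with
\begin{equation}
\label{eq:Qc}
\bQ_c=\frac1m\sum_{i=1}^m\bT^{(i)}\bU^{(i)\top}\bU_c+\hA\cdot O(\rho).
\end{equation}

\medskip\noindent\textbf{Estimation of $\bU_s^{(i)}$:}
Fix $i$, and let $\bJ_c=\bU^{(i)\top}\bU_c$ and
$\bJ_s=\bU^{(i)\top}\bU_s^{(i)}$, so that $[\bJ_c\,|\,\bJ_s]$ is the
$d_i\times d_i$ identity. By Eq.~\eqref{eq:common},
$\bA\bC=\bU_c+O(\rho)$. Multiplying the first two differences in
Eq.~\eqref{eq:inner} on the right by $\bC$ therefore gives
\begin{equation}
\label{eq:inherit}
\bU^{(i)\top}\tU_c=\bJ_c+O(\rho),\qquad
\bK:=\hU^{(i)\top}\tU_c=\bJ_c+O(\rho).
\end{equation}
In particular $\tU_c^\top\bU_s^{(i)}=O(\rho)$. Note also that
$\|\bK\|\le3/2$. Now let
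\[
\bB=\bU_s^{(i)}\bJ_s^\top,\qquad
\hB=(\bI-\hU_c\hU_c^\top)\hU^{(i)}=\hU^{(i)}-\tU_c\bK^\top.
\]
The matrix $\bB\bB^\top$ is the projection onto the span of $\bU_s^{(i)}$.
The matrix $\hB$ agrees with $\hU^{(i)}$ on the kernel of $\bK^\top$, which
has dimension at least $d_i-d_0$, so $\sigma_{d_i-d_0}(\hB)\ge1/2$. Thus
Eq.~\eqref{eq:lem_spec} holds for $(\bB,\hB,\bU_s^{(i)})$ with eigengap
$1$. Moreover, by Eq.~\eqref{eq:inherit},
\begin{align*}
\hB^\top\hB&=\hU^{(i)\top}\hU^{(i)}-\bK\bK^\top
 =\bI-\bJ_c\bJ_c^\top+O(\rho)=\bB^\top\bB+O(\rho),\\
\hB^\top\bU_s^{(i)}&=\hU^{(i)\top}\bU_s^{(i)}-\bK\tU_c^\top\bU_s^{(i)}
 =\bJ_s+O(\rho)=\bB^\top\bU_s^{(i)}+O(\rho).
\end{align*}
Lemma~\ref{lem:gram} gives a matrix $\bC'=\bJ_s+O(\rho)$ with
$\|\bC'\|\le2$ such that
\[
\hU_s^{(i)}\bW_s^{(i)}=\hB\bC'=\hU^{(i)}\bC'-\hA\bC\,\bK^\top\bC'.
\]
Here $\bK^\top\bC'=\bJ_c^\top\bJ_s+O(\rho)=O(\rho)$ and
$\hU^{(i)}\bJ_s=\bU_s^{(i)}+\bE^{(i)}\bJ_s$. Hence Eq.~\eqref{eq:exp_s}
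holds with
\begin{equation}
\label{eq:Qs}
\bQ_s^{(i)}=\bT^{(i)}\bJ_s+\hU^{(i)}\cdot O(\rho)+\hA\cdot O(\rho).
\end{equation}

\medskip\noindent\textbf{Bounding the remainders:}
Multiply Eq.~\eqref{eq:Qc} and Eq.~\eqref{eq:Qs} on the left by
$\bm{x}^\top$. By Eq.~\eqref{eq:block} we have
$\|\bm{x}^\top\hA\|\le\max_j\|\bm{x}^\top\hU^{(j)}\|$, and
Eq.~\eqref{eq:direction} follows. Maximizing over unit vectors $\bm{x}$ and
using $\|\hU^{(j)}\|\le3/2$ gives the first bound in Eq.~\eqref{eq:norms}.
Maximizing over $\bm{x}=\bm{e}_k$ and using
$\|\hU^{(j)}\|_{\tti}\le\zeta_{\bU}+\zeta_{\bT_0}+\zeta_{\bT}$ gives the
second. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

Take $n=3$ and $m=2$, and index the two sites by $\pm$. Put
$a=\sqrt{1-\theta}$ and $b=\sqrt{\theta}$, and let
$\bm{u}_\pm=a\bm{e}_2\pm b\bm{e}_3$ and
$\bm{v}_\pm=b\bm{e}_2\mp a\bm{e}_3$. For small $t>0$ define
\[
\bU^{(\pm)}=[\bm{e}_1\,|\,\bm{u}_\pm],\qquad
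\hU^{(\pm)}=\bigl[\sqrt{1-t^2}\,\bm{e}_1+t\bm{v}_\pm\,\big|\,
 \bm{u}_\pm\bigr],\qquad
\bT_0^{(\pm)}=[t\bm{v}_\pm\,|\,\mathbf{0}],
\]
with $\bU_c=\bm{e}_1$ and $\bW^{(\pm)}=\bI$. The $\hU^{(\pm)}$ have
orthonormal columns, $\bm{\Pi}_s=\operatorname{diag}(0,1-\theta,\theta)$,
and Eq.~\eqref{eq:zt_hyp} holds once $t$ is small enough. We have
$\epsilon_\star=2abt$, $\zeta_{\bT_0}\le\epsilon_{\bT_0}=t$,
$\zeta_{\bT}=\epsilon_{\bT}\le t^2$ and $\zeta_{\bU}=1$. Both right-hand
sides in Eq.~\eqref{eq:zt_bounds} therefore equal $2Labt+o(t)$ as $t\to0$.

The column spaces of $\hU^{(+)}$ and $\hU^{(-)}$ are distinct planes, and
both contain
\[
\bm{w}=\sqrt{1-t^2}\,\bm{e}_1+t\bm{v}_\pm+\frac{at}{b}\,\bm{u}_\pm
=\sqrt{1-t^2}\,\bm{e}_1+\frac{t}{b}\,\bm{e}_2.
\]
So $\bm{w}$ spans the top eigenspace of the average projection, and
$\hU_c\bW_c=\bm{w}/\|\bm{w}\|=\bm{e}_1+(t/b)\bm{e}_2+o(t)$. The leading
term in Eq.~\eqref{eq:exp_c} is $bt\bm{e}_2$, whence
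$\bQ_c=(a^2t/b)\bm{e}_2+o(t)$. Either bound in Eq.~\eqref{eq:zt_bounds} now
forces $L\ge a/(2b^2)\ge1/(3\theta)$. \qed

\section{Technical Lemma}

\subsection{Proof of Lemma~\ref{lem:gram}}

Let $\bV=\bA^\top\bU$. From $\bA\bA^\top\bU=\bU$ we get $\bV^\top\bV=\bI$
and $\bA^\top\bA\bV=\bV$. Let $\hSig$ and $\hV$ hold the singular values
and right singular vectors of $\hA$ that correspond to $\hU$, and set
\[
\bY=\hV\hSig^{-1},\qquad\bC=\bY\bW.
\]
Then $\hU=\hA\bY$, $\hU\bW=\hA\bC$ and $\|\bC\|=\|\bY\|\le2$. Since
$\|\bC-\bV\|\le3$, we may assume that $\tau\le\theta/2$.

Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of
$\bG=\hA^\top\hA$. We have $\lambda_k\ge1/4$ for $k\le d$ and, by Weyl's
inequality, $\lambda_k\le1-\theta/2$ for $k>d$. Extend the columns of $\hV$
to an orthonormal eigenbasis of $\bG$. In this basis $\bY\bY^\top-\bI$ is
diagonal, with $k$th entry $(1-\lambda_k)/\lambda_k$ for $k\le d$ and $-1$
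for $k>d$. In both cases the entry has modulus at most
$(4/\theta)|\lambda_k-1|$. Therefore
\begin{equation}
\label{eq:residual}
\|(\bY\bY^\top-\bI)\bV\|\le\frac4\theta\,\|(\bG-\bI)\bV\|
=\frac4\theta\,\|(\bG-\bA^\top\bA)\bV\|\le\frac{4\tau}{\theta}.
\end{equation}
Put $\bH=\hU^\top\bU=\bY^\top\hA^\top\bU$. Because
$\|\hA^\top\bU-\bV\|\le\tau$, Eq.~\eqref{eq:residual} gives
\[
\|\bY\bH-\bV\|\le\|\bY\|^2\tau+4\tau/\theta\le8\tau/\theta.
\]

It remains to replace $\bH$ by $\bW$. The matrix $\bS=\bW^\top\bH$ is
symmetric and positive semidefinite, and $|1-s|\le|1-s^2|$ for $s\ge0$.
Hence
\begin{equation}
\label{eq:procrustes}
\|\bW-\bH\|=\|\bI-\bS\|\le\|\bI-\bS^2\|=\|\bI-\bH^\top\bH\|.
\end{equation}
The identity
\[
\bI-\bH^\top\bH=\bV^\top(\bV-\bY\bH)+(\bV-\hA^\top\bU)^\top\bY\bH
\]
and $\|\bH\|\le1$ show that the last norm is at most
$8\tau/\theta+2\tau\le10\tau/\theta$. We conclude that
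\[
\|\bC-\bV\|\le\|\bY\|\,\|\bW-\bH\|+\|\bY\bH-\bV\|\le28\,\tau/\theta,
\]
as claimed. \qed

\end{document}
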